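\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\def\cnt{\ensuremath{\mathtt{count}}}
\def\down{\ensuremath{\mathtt{down}}}
\def\sign{\ensuremath{\mathrm{sign}}}

\begin{document}

\title{Dynamic Range Selection with Near-Logarithmic Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A range selection query on a planar point set specifies an $x$-range and an
integer $k$, and asks for the $k$-th smallest $y$-coordinate among the points
in that range. We give a deterministic linear space data structure for $n$
points with real coordinates that answers these queries in
$O((\lg n/\lg\lg n)^2)$ time and performs insertions and deletions in
$O(\lg^{1+\varepsilon} n)$ amortized time, for any constant $\varepsilon>0$.
This is a nearly quadratic improvement over the $O((\lg n/\lg\lg n)^2)$ update
time of He, Munro and Nicholson, with the same space and query time. It is
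within a factor $O(\lg^{\varepsilon} n)$ of optimal when coordinates can only
be compared. We can also reach the optimal $O(\lg n)$ update time, with
$O(\lg^2 n/\lg\lg n)$ query time. The same upper bounds hold for orthogonal
range counting, and for range selection on a dynamic array.
\end{abstract}

\section{Introduction}

Selecting an element of given rank is one of the basic tasks on ordered data.
Here we consider the case in which the data change over time and each query
concerns only a part of them. In the \emph{dynamic range selection problem} we
maintain a set $S$ of $n$ points in the plane under insertions and deletions.
A query consists of a range $[x_1,x_2]$ and an integer $k>0$. Its answer is the
$k$-th smallest $y$-coordinate among the points of $S$ whose $x$-coordinates lie
in the range. \emph{Range median queries} are the special case in which $k$ is
half the number of these points, rounded up. The related \emph{orthogonal range
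counting queries} ask how many points of $S$ lie in an axis-parallel rectangle.

Such queries arise whenever quantiles of a series of measurements are needed
over arbitrary windows; see~\cite{HMN11} for applications. If measurements
arrive much more often than queries, the update time is what matters most.

In the fastest previous structures an update descends a tree of trees, just as
a query does, and the two operations have the same cost. We show that updates
can be made almost as cheap as in a binary search tree, without giving up
either linear space or the best known query time.

\subsection{Previous Work}

All upper bounds below are for the word-RAM with word size $w=\Omega(\lg n)$,
where $\lg$ is the base $2$ logarithm. Space is measured in words.

\paragraph{Static Case:}
Linear space and $O(\lg n)$ query time were obtained by Gfeller and
Sanders~\cite{GS09}, and by Gagie et al.~\cite{GPT09} using wavelet
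trees~\cite{GGV03}. Brodal et al.~\cite{BGJS11} reduced the query time to
$O(\lg n/\lg\lg n)$, which J{\o}rgensen and Larsen~\cite{JL11} proved optimal
for near-linear space. Faster queries are possible when $k$ is
small~\cite{JL11,CW13}. Word packing gives $O(n\sqrt{\lg n})$ construction time
for range counting structures~\cite{CP10}, wavelet trees~\cite{BGKS15,MNV16} and
range selection structures~\cite{BGKS15}.

\paragraph{Dynamic Case:}
The structure of Gfeller and Sanders~\cite{GS09} takes $O(n\lg n)$ space and
$O(\lg^2 n)$ time per operation. Brodal et al.~\cite{BGJS11} obtained
$O((\lg n/\lg\lg n)^2)$ query time and amortized update time in
$O(n\lg n/\lg\lg n)$ space. He, Munro and Nicholson~\cite{HMN11} achieved these
time bounds in linear space, as did He and Munro~\cite{HM14} for orthogonal
range counting. To our knowledge these results have not been improved. Faster
updates are known for one-dimensional counting~\cite{CP10} and for
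two-dimensional range \emph{reporting}~\cite{CT18}, but those structures support
neither of our queries.

For polylogarithmic worst-case update time, Larsen, Weinstein and
Yu~\cite{LWY18} proved a cell-probe lower bound of
$\widetilde\Omega(\lg^{3/2}n)$ on the query time of both range selection and
range counting. A bound of $\Omega((\lg n/\lg\lg n)^2)$ is known for
\emph{weighted} range counting~\cite{L12}. Ko~\cite{K26} recently proved the
same bound for a Boolean problem, but his result does not cover the problems
studied here.

\subsection{Our Results}

In Section~\ref{sec:linear} we give, for any $2\le B\le n$, a deterministic
linear space structure for range selection and orthogonal range counting with
\[
 \text{query time } O\!\left(\lg n+\frac{\lg n}{\lg B}\cdot\frac{\lg n}{\lg\lg n}\right)
 \quad\text{and amortized update time } O\!\left(B\,\frac{\lg n}{\lg B}\right).
\]
As in~\cite{HMN11}, coordinates are arbitrary reals that occupy one word and can
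be compared in constant time. With $B=\lceil\lg^{\varepsilon}n\rceil$ we keep the
space and query time of~\cite{HMN11,HM14} and lower the update time to
$O(\lg^{1+\varepsilon}n)$. With $B=2$ the update time is $O(\lg n)$ and the query
time is $O(\lg^2n/\lg\lg n)$. Section~\ref{sec:arrays} transfers these bounds to
dynamic arrays. Section~\ref{sec:lower} shows, by a classical argument, that
$\Omega(\lg n)$ update time is necessary in this model.

We use the logarithmic method of Bentley and Saxe~\cite{BS80}, which splits $S$
into a few static sets. Two things stand in its way. Selection is not
decomposable (see~\cite{WLC26} for lower bounds in a model where the sets share
no information), and rebuilding a set by the fastest known methods costs
$O(\sqrt{\lg n})$ time per point. Our idea is to store every set as a wavelet
tree over \emph{one common, changing tree}. A query can then descend in all the
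sets simultaneously. Moreover, two sets can be merged in \emph{constant} time per
point, because only a constant number of bits per point has to be passed from
one level to the next. When the common tree is rebalanced, we edit the wavelet
trees in place.

Several ingredients come from earlier work. The level-by-level strings over a
weight balanced B-tree~\cite{AV03}, and their relabelling after a split,
follow~\cite{HMN11}. Branching by packed approximate counts, with its good and
bad cases, is due to Brodal et al.~\cite{BGJS11}; we apply it across the static
sets. Processing wavelet tree levels in packed form is the technique
of~\cite{CP10,BGKS15,MNV16}, and our guide strings resemble the interleave
vectors used to merge Burrows--Wheeler transforms~\cite{HMc14}.

\section{Linear Space Data Structure\label{sec:linear}}

The structure consists of a tree $T$ on the $y$-coordinates and a collection of
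sets, called runs, that are encoded relative to $T$. We assume that the integer
$B=B(n)$ is computable in $O(n)$ time and changes by at most a constant factor
when $n$ does.

\paragraph{Phases and Items:}
We rebuild everything periodically. If $S$ has $n_0$ points when a \emph{phase}
begins, we insert them one by one into an empty structure, and then serve the
next $\lfloor n_0/2\rfloor+1$ updates. If $n_0$ is below a suitable constant, a
plain list is used for the phase. We may therefore assume that $N=2n_0$ is
large. A phase performs at most $N$ insertions and deletions, and $n=\Theta(N)$
whenever an operation is served. For the whole phase we fix $B=B(n_0)$ and
\[
 L=\lceil\lg N\rceil,\qquad H=\lfloor\log_B N\rfloor+1,\qquad
 d=\lceil(\lg L)/12\rceil,\qquad f=4\cdot 8^d=\Theta(L^{1/4}).
\]

Each insertion creates an \emph{item}, consisting of the point and a serial
number. Serial numbers break ties in both the $x$-order and the $y$-order. A
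deletion flags its item as \emph{dead}, and the other items are \emph{live}. Let
$S^+$ be the set of all items and $S^-\subseteq S^+$ the set of dead ones. A
red-black tree on the points of $S$ lets a deletion find its item in $O(L)$ time.

\paragraph{The Base Tree:}
The tree $T$ is a weight balanced B-tree of constant degree that stores $S^+$ in
$y$-order. Its leaves have height $0$, and each holds a sorted list of items. The
\emph{weight} of a node is the number of items below it. Let $W_i=8^iL$. The root
has height $h$, the least multiple of $d$ with $W_h\ge N$, so $h=O(L)$.
Initially $T$ is a path that ends in an empty leaf.

After an insertion we split, from the bottom up, every node of height $i$ whose
weight has reached $2W_i$. A leaf is split into equal halves. The children of an
internal node then weigh less than $W_i/4$ each, so we can cut the sequence of
children into two parts whose weights are within $W_i/8$ of $W_i$. The root
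never splits.

A node is \emph{major} if its height is divisible by $d$. The \emph{major
children} of an internal major node are its descendants $d$ levels below. Every
node stores its weight, its parent, its children, its index among its siblings,
and its smallest item. Major nodes store the same links and index for the major
child relation. Thus we can search $T$, and add an item to a leaf, in $O(L)$ time.

\begin{lemma}\label{lem:tree}
A node of height $i$ has weight at most $2W_i$. Every node has at most $32$
children, and every major node has at most $f$ major children. At most $2N/W_i$
splits occur at height $i$ during a phase.
\end{lemma}

\begin{proof}
The first claim follows from the splitting rule. If there is more than one node
of height $i$, then each of them was created by a split, and so has weight at
least $W_i/2$. This bounds the number of splits. It also shows that a node of
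height $i+e$ has at most $2W_{i+e}/(W_i/2)=4\cdot8^e$ descendants of height $i$.
\qed
\end{proof}

\paragraph{The Partition into Runs:}
The sets $S^+$ and $S^-$ are partitioned separately, in the same way. If the
size of the set has base $B$ digits $c_0,\dots,c_{H-1}$, least significant first,
then its parts are $R_0,\dots,R_{H-1}$, where $|R_g|=c_gB^g$. We call the parts
\emph{runs}, and put $\sign(R)=+1$ for the runs of $S^+$ and $\sign(R)=-1$ for
those of $S^-$. There are at most $2H=O(L)$ runs. Every item records the one or
two runs that contain it.

\subsection{Mergeable Runs\label{sec:runs}}

Let $R$ be a run of $m$ items. We store its items in an array in $x$-order. For a
node $v$, let $R(v)$ be the sequence of items of $R$ below $v$, in $x$-order.

Let $e\in\{1,d\}$, and let the height $i$ of $v$ be a positive multiple of $e$.
Number the descendants of $v$ at height $i-e$ from left to right, starting with
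$1$. The string $Y^e_R(v)$ is obtained from $R(v)$ by replacing each item with the
number of the descendant that contains it. We store the concatenation
$Y^e_{R,i}$ of these strings over all nodes of height $i$, from left to right,
packed into words. The strings with $e=1$ are \emph{narrow} and have $O(1)$ bits
per symbol. Those with $e=d$ are \emph{wide} and have $O(d)$ bits per symbol.
Narrow strings make merging fast, and wide strings make queries fast.

We write $(s,t]$ for the positions $s+1,\dots,t$. The \emph{segment} of a node $v$
is $(s,t]$, where $s$ is the number of items of $R$ in leaves to the left of $v$
and $t=s+|R(v)|$. This is where $Y^e_R(v)$ lies in $Y^e_{R,i}$. A run stores
nothing for individual nodes, not even the segment boundaries. This matters
because a small run may meet $\Omega(mL)$ nodes of $T$.

\paragraph{Scanning Packed Strings:}
A \emph{scanner} is a deterministic machine with a constant number of input and
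output tapes, a state of $O(\lg L)$ bits, and a transition function computable
in constant time. In one step it sees the symbols under its input heads, changes
state, advances any of these heads by one position, and appends at most one
symbol to each output tape. Inputs end in blanks. We will use a constant number
of scanners, whose parameters are part of the state. The next lemma is the usual
table lookup method.

\begin{lemma}\label{lem:scan}
Suppose the symbols of a scanner have at most $\gamma=O(\lg L)$ bits. Using a
table built in $o(N)$ time, we can simulate $t$ steps on packed tapes in
$O(1+t\gamma/L)$ time.
\end{lemma}

\begin{proof}
Choose $b=\Theta(L/\gamma)$ so that the state and the next $b$ symbols of all the
input tapes occupy at most $L/2$ bits together. These bits determine the next $b$
steps. For each of their $O(\sqrt N)$ values, tabulate the new state, the head
movements and the packed outputs. An entry has $O(L)$ bits, and is applied in
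constant time by shifts and masks.
\qed
\end{proof}

\paragraph{Directories:}
For a wide string, let $\cnt(l,r,j)$ be the number of symbols that are at most
$j$ in positions $(l,r]$. Let $\beta=\lfloor L/(4f)\rfloor=\Theta(L^{3/4})$. A
\emph{packed vector} holds $f$ residues modulo $2^{3\beta}$, each with a guard
bit. It has at most $L$ bits, so packed vectors can be added and subtracted
componentwise in constant time. A \emph{scale} is a multiple of $\beta$ in
$[0,L]$. There are $O(f)$ scales.

\begin{lemma}\label{lem:dir}
For a wide string of length $m$ we can build, in $O(1+md/L)$ time and space, a
directory that returns the following in constant time, for any interval $(l,r]$
contained in one segment:
\begin{enumerate}
\item[(a)] the value $\cnt(l,r,j)$, for a given $0\le j\le f$;
\item[(b)] for a given scale $\sigma$, the packed vector of residues of integers
$a_1,\dots,a_f$ such that $|2^\sigma a_j-\cnt(l,r,j)|\le2^{\sigma+1}$ for all $j$,
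and $a_j=\cnt(l,r,j)$ if $\sigma=0$.
\end{enumerate}
If a substring of length $m'$ that consists of whole segments is overwritten, and
possibly divided into new segments, then the directory can be repaired in
$O(L+m'd/L)$ time.
\end{lemma}

\begin{proof}
Cut the string into blocks of $b=\Theta(L/d)$ symbols, occupying at most $L/2$
bits. Group the blocks into superblocks of $\lambda=\Theta(L^{3/2})$ symbols. As
$N$ is large, $2\lambda\le2^\beta$. For each block, store the packed vector of the
$f$ counts from the start of its superblock to the start of the block. A
universal table, built in $o(N)$ time, gives the packed counts of any string of
at most $b$ symbols. Hence we obtain the exact counts of any interval inside one
superblock in constant time.

Call the positions divisible by $\lambda$ \emph{marks}. At each mark $p$ we store
integers $G_p[1],\dots,G_p[f]\in[0,m]$, and we maintain the invariant
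\begin{equation}\label{eq:marks}
 G_{p'}[j]-G_p[j]=\cnt(p,p',j)\qquad\text{for marks $p\le p'$ in the same segment.}
\end{equation}
Initially $G_p[j]=\cnt(0,p,j)$. For every scale $\sigma$ we also store at $p$ the
packed vector of the values $\lfloor G_p[j]/2^\sigma\rfloor$. A block takes $O(1)$
time and space, and a mark takes $O(f^2)=O(\sqrt L)$. This gives the construction
bound.

If $(l,r]$ contains no mark, it lies in one superblock and has fewer than
$\lambda$ positions. We then know its exact counts, and for $\sigma>0$ we return
the zero vector. Otherwise let $p$ and $p'$ be its first and last marks. By
\eqref{eq:marks},
\[
 \cnt(l,r,j)=\cnt(l,p,j)+\bigl(G_{p'}[j]-G_p[j]\bigr)+\cnt(p',r,j),
\]
and each of $(l,p]$ and $(p',r]$ lies in one superblock. This gives (a).
Evaluating the same formula on packed vectors gives (b) for $\sigma=0$. For
$\sigma>0$ we return
$a_j=\lfloor G_{p'}[j]/2^\sigma\rfloor-\lfloor G_p[j]/2^\sigma\rfloor$, which
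takes one packed subtraction. The error is at most
$2^\sigma+2\lambda\le2^{\sigma+1}$.

After $(s,t]$ is overwritten, we recompute the block vectors of all superblocks
that meet it. For each mark $p\in(s,t]$ we then set $G_p[j]=\cnt(s,p,j)$ and
recompute its packed vectors. The other marks lie in unchanged segments, so
\eqref{eq:marks} holds again. The time is
$O((m'+\lambda)/b+(1+m'/\lambda)f^2)=O(L+m'd/L)$.
\qed
\end{proof}

Every wide string is given a directory. Let $v$ be an internal major node with
segment $(s,t]$, and let $v_\tau$ be its $\tau$-th major child. For $s\le z\le t$
we can compute in constant time
\begin{equation}\label{eq:down}
 \down(z)=s+\cnt(s,t,\tau-1)+\cnt(s,z,\tau)-\cnt(s,z,\tau-1).
\end{equation}
The segment of $v_\tau$ is $(\down(s),\down(t)]$. Exactly $\down(z)-\down(s)$ of
the first $z-s$ items of $R(v)$ lie below $v_\tau$, and they form a prefix of
$R(v_\tau)$.

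\paragraph{Merging:}
A run has $h$ narrow strings and $h/d$ wide ones, so with its directories it
occupies $O(m+L)$ words. The key fact is that a merge takes time proportional to
this size.

\begin{lemma}\label{lem:merge}
The representation of a single item as a run can be built in $O(L)$ time. Given
the representations of disjoint sets $P_1$ and $P_2$, that of $R=P_1\cup P_2$ can
be built in $O(m+L)$ time, where $m=|R|$.
\end{lemma}

\begin{proof}
The symbols of a single item are the indices stored along its path in $T$.

For a merge, define the \emph{guide string} $\Gamma_i$ over $\{1,2,\#\}$ as
follows. Go from left to right through the nodes $v$ of height $i$ for which
$R(v)$ is nonempty. For each item of $R(v)$ in turn, write $a$ if the item belongs
to $P_a$. After the last item of $R(v)$, write $\#$. Thus $|\Gamma_i|\le2m$.
Merging the two sorted arrays by comparisons gives the array of $R$, and also
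$\Gamma_h$, in $O(m)$ time. For $i=h,\dots,1$ we then run the following scanners.
\begin{enumerate}
\item \emph{Interleave.} For each $e\in\{1,d\}$ that divides $i$, read $\Gamma_i$,
skipping $\#$. On reading $a$, copy the next symbol of $Y^e_{P_a,i}$ to the output.
The output is $Y^e_{R,i}$. Indeed, all three strings list their items by node and
then in $x$-order, and the symbol of an item depends only on the item and on $T$.
\item \emph{Distribute.} Read $\Gamma_i$ together with $Y^1_{R,i}$, using output
tapes $Q_1,\dots,Q_{32}$. On a guide symbol $a\ne\#$, consume the next narrow
symbol $c$ and append $a$ to $Q_c$. On $\#$, append $\#$ to all $32$ tapes. The
symbols $\#$ cut each tape into pieces. The $j$-th piece of $Q_c$ lists, in
$x$-order, the origins of the items below the $c$-th child of the $j$-th nonempty
node. It is empty if that child is absent or has no item of $R$.
\item \emph{Collect.} Visit $Q_1,\dots,Q_{32}$ cyclically until they are exhausted,
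consuming one piece per visit. Copy the piece and its $\#$ to the output, unless
the piece is empty. This enumerates the nonempty nodes of height $i-1$ from left to
right, so the output is $\Gamma_{i-1}$.
\end{enumerate}
The tapes $Q_c$ have total length at most $33m$, so every scanner makes $O(m)$
steps. All symbols have $O(1)$ bits, except when wide strings are interleaved. By
Lemmas~\ref{lem:scan} and~\ref{lem:dir}, each level costs $O(1+m/L)$, and each
major level costs a further $O(1+md/L)$, including its directory. The sum is
$O(h+mh/L)=O(m+L)$.
\qed
\end{proof}

\subsection{Answering Queries\label{sec:queries}}

A query first locates $x_1$ and $x_2$ in every run. It then descends through the
major nodes of $T$, spending $O(1)$ time per run at almost all of them.

\paragraph{Locating the Range:}
Separate binary searches would be too slow, so we use fractional
cascading~\cite{CG86}, in the manner of the lookahead array of~\cite{BFFFKN07}. For
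each of $S^+$ and $S^-$ we keep \emph{catalogs} $A_0,\dots,A_H$ in $x$-order. The
catalog $A_H$ is empty, and $A_g$ consists of $R_g$ together with every $2B$-th
entry of $A_{g+1}$. By downward induction, $|A_g|\le\min\{2B^{g+1},N\}$. For each
prefix of $A_g$ we store how many of its entries come from $R_g$ and how many from
$A_{g+1}$.

We find the prefix of $A_0$ with $x$-coordinates less than $x_1$ by binary search.
If the corresponding prefix of $A_g$ has $c$ entries from $A_{g+1}$, then that of
$A_{g+1}$ has length in $[2Bc,2B(c+1))$, and we find it in $O(\lg B)$ time. The
coordinates that are at most $x_2$ are handled likewise. The total time is
$O(H\lg B)=O(L)$.

\paragraph{Descending in $T$:}
At the current major node $v$ we know, for every nonempty run $R$, the segment
$(s_R,t_R]$ of $v$. We also know the subinterval $(l_R,r_R]$ occupied by the items
with $x$-coordinates in $[x_1,x_2]$. Since $S^-\subseteq S^+$,
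\[
 M=\sum_R\sign(R)\,(r_R-l_R)
\]
is the number of live items below $v$ in the query range. We seek the $k$-th of
them in $y$-order, and maintain $1\le k\le M$. At the root we report that there is
no answer if $k>M$, and for a median query we set $k=\lceil M/2\rceil$.

If $v$ is a leaf, we scan its list in $O(L)$ time. Otherwise, for $0\le j\le f$, let
\[
 C_j=\sum_R\sign(R)\,\cnt_R(l_R,r_R,j),
\]
where $\cnt_R$ refers to the wide string of $R$ at the height of $v$. This counts
the live items in the query range below the first $j$ major children of $v$. Hence
$0=C_0\le C_1\le\dots\le C_f=M$, and any one $C_j$ can be computed in $O(H)$ time.
The answer lies below the major child $v_\tau$ with $C_{\tau-1}<k\le C_\tau$. Once
$\tau$ is known, we apply \eqref{eq:down} to $s_R,l_R,r_R,t_R$ in every run, and
replace $k$ by $k-C_{\tau-1}$ and $M$ by $C_\tau-C_{\tau-1}$. This takes $O(H)$ time.

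\paragraph{Choosing the Child:}
A binary search for $\tau$ takes $O(H\lg f)$ time. Following the idea of Brodal et
al.~\cite{BGJS11}, we avoid it at all but a few nodes.

Let $\sigma$ be the least scale with $M<2^{\sigma+2\beta}$. It exists because
$M\le2^L$. It never increases during the descent, so maintaining it costs $O(f)$ in
total. Put $E=4H\cdot2^\sigma$ if $\sigma>0$, and $E=0$ if $\sigma=0$. In $O(H)$ time
we add up, with their signs, the packed vectors that Lemma~\ref{lem:dir}(b) returns
for the intervals $(l_R,r_R]$. The sum holds the residues of integers
$\hat a_1,\dots,\hat a_f$ with
\[
 |2^\sigma\hat a_j-C_j|\le E .
\]
As $N$ is large, $16H\le2^\beta$. Therefore
$|\hat a_j|\le2^{2\beta}+4H<2^{3\beta-1}$, and $\hat a_j$ can be recovered from its
residue in constant time.

Let $\widetilde C_j=2^\sigma\hat a_j$ for $0<j<f$, and let $\widetilde C_0=-\infty$ and
$\widetilde C_f=+\infty$. These estimates need not be monotone. Nevertheless, for
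any threshold $\theta$, bisection finds an index $j$ with
$\widetilde C_{j-1}<\theta\le\widetilde C_j$ in $O(\lg f)$ time. Let $j_1$ and $j_2$ be
the indices found for $\theta=k-E$ and $\theta=k+E$. From the error bound, and from
$C_0<k\le C_f$ at the two ends, we get
\[
 C_{j_1-1}<k,\qquad C_{j_1}\ge k-2E,\qquad C_{j_2-1}<k+2E,\qquad C_{j_2}\ge k .
\]
In particular $j_1\le\tau\le j_2$. We compute $C_{j_1}$ and $C_{j_2-1}$ exactly. If
$C_{j_1}\ge k$ then $\tau=j_1$, and if $C_{j_2-1}<k$ then $\tau=j_2$. These are the
\emph{good cases}, and they cost $O(H+\lg f)$.

In the remaining \emph{bad case} we have $j_1<\tau<j_2$, and we find $\tau$ by binary
search on the exact values. The next value of $M$ satisfies
\[
 1\le C_\tau-C_{\tau-1}\le C_{j_2-1}-C_{j_1}<4E .
\]
So $E>0$, which means that $\sigma\ge\beta$ and
$4E=16H\cdot2^\sigma\le2^{(\sigma-\beta)+2\beta}$. Thus the scale decreases, and a
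query meets only $O(f)$ bad cases.

\begin{lemma}\label{lem:query}
Range selection and orthogonal range counting queries take $O(L+HL/\lg L)$ time.
\end{lemma}

\begin{proof}
Locating the range and scanning the leaf take $O(L)$ time. We visit
$h/d=O(L/\lg L)$ internal major nodes, at a cost of $O(H+\lg f)$ each. The bad cases
add $O(fH\lg f)=O(HL/\lg L)$.

To count the points in $[x_1,x_2]\times(-\infty,y]$, find the last leaf whose
smallest item has $y$-coordinate at most $y$. If there is none, the count is zero.
Otherwise descend to this leaf as above, with each $\tau$ known in advance. Sum the
values $C_{\tau-1}$ on the way, and scan the leaf. The count for a rectangle is the
difference of two such counts, one of them taken with a strict inequality.
\qed
\end{proof}

\subsection{Handling Updates\label{sec:updates}}

An insertion puts a new item into a leaf of $T$, adds it to the runs of $S^+$, and
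then performs the necessary splits. A deletion flags its item and adds it to the
runs of $S^-$. Putting an item into a leaf does not affect the strings of any
existing run. It remains to describe additions to the runs, and splits.

\paragraph{Adding an Item:}
Let $g$ be the least index with $c_g<B-1$, where the $c_g$ are the digits of the
current size of the set. It exists because $N<B^H$. We make the item into a run, and
merge it successively with $R_0,\dots,R_g$. The result is the new $R_g$, and
$R_0,\dots,R_{g-1}$ become empty. We record the new run in each of its items, and
rebuild the catalogs $A_g,\dots,A_0$ in this order.

\begin{lemma}\label{lem:add}
Adding items to the runs takes $O(N(BH+L))$ time per phase.
\end{lemma}

\begin{proof}
The merge with $R_j$ produces at most $B^{j+1}$ items, and $|A_j|\le2B^{j+1}$. By
Lemma~\ref{lem:merge}, an addition with index $g$ therefore costs
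$O(B^{g+1}+(g+1)L)$. It leaves the size of the set divisible by $B^g$, so it occurs
at most $N/B^g$ times for each of $S^+$ and $S^-$. Summing over $g<H$ gives the bound.
\qed
\end{proof}

\paragraph{Splitting a Node:}
Suppose that a node $v$ of height $i<h$ is to be split into $v'$ and $v''$. This
changes the order of the items only in the strings at height $i$. It changes symbols
only in those strings, and in the strings $Y^e_{R,i+e}$ for which $e$ divides $i$.
In particular, no wide string changes unless $v$ is major. For every nonempty run $R$
we take the following steps.
\begin{enumerate}
\item Find the segments of $v$, of its parent and, if $v$ is major, of its ancestor
at height $i+d$. The segment of a node extends from the start of the segment of its
leftmost leaf to the end of the segment of its rightmost leaf. The segment of a leaf
is found by descending from the root with \eqref{eq:down}.
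\item Compute the string $Z_R$ that has, for each item of $R(v)$ in turn, a $1$ if
the item goes to $v'$ and a $2$ otherwise. If $v$ is internal, $Z_R$ is read off
$Y^1_R(v)$. If $v$ is a leaf, we sort its $2L$ items by $x$-order, once for all runs.
Each item in turn then appends its symbol to $Z_R$ for the runs $R$ that contain it.
\item For each $e\in\{1,d\}$ that divides $i$, let $u$ be the ancestor of $v$ at height
$i+e$, and let $c$ be the symbol that stands for $v$ in $Y^e_R(u)$. In $Y^e_R(u)$,
increment the symbols greater than $c$, and replace the $j$-th original occurrence of
$c$ by $c-1+Z_R[j]$.
\item If $i>0$, then for the same values of $e$, let $c'$ be the number of descendants
of $v'$ at height $i-e$. Replace $Y^e_R(v)$ by its subsequence of symbols at most $c'$,
followed by its subsequence of symbols greater than $c'$, each decreased by $c'$. These
two strings are $Y^e_R(v')$ and $Y^e_R(v'')$.
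\item Repair the directories of the wide strings that were changed.
\end{enumerate}
Steps 3 and 4 preserve lengths, so their results are copied over the old substrings
and nothing else moves. Finally, we update the affected nodes of $T$.

\begin{lemma}\label{lem:split}
Splits take $O(NL)$ time per phase.
\end{lemma}

\begin{proof}
We show that a split at height $i$ takes $O(W_i+L^2)$ time. Step 1 takes $O(L)$ time
for each of the $O(L)$ runs. Step 2 takes $O(W_i+L\lg L)$ time in all. Steps 3 and 4 are
carried out by scanners. Every item belongs to at most two runs, so by
Lemma~\ref{lem:tree} the rewritten substrings have total length $O(W_i)$ for $e=1$ and
$O(fW_i)$ for $e=d$. By Lemmas~\ref{lem:scan} and~\ref{lem:dir}, steps 3 to 5 take
$O(W_i+fW_id/L)=O(W_i)$ time, plus $O(L)$ per run. Updating the nodes of $T$ takes
$O(L)$ time.

By Lemma~\ref{lem:tree}, the total for the phase is
$O\bigl(\sum_{i<h}(N/W_i)(W_i+L^2)\bigr)$. This is $O(NL)$, since $h=O(L)$ and
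$\sum_i1/W_i=O(1/L)$.
\qed
\end{proof}

Putting the pieces together gives our main result.

\begin{theorem}\label{thm:main}
For any $2\le B\le n$, a set of $n$ points in the plane with real coordinates can be
maintained deterministically in $O(n)$ words, so that range selection and orthogonal
range counting queries take
$O\bigl(\lg n+\frac{\lg n}{\lg B}\cdot\frac{\lg n}{\lg\lg n}\bigr)$ worst-case time, and
insertions and deletions take $O\bigl(B\frac{\lg n}{\lg B}\bigr)$ amortized time. In
particular, linear space suffices for
\begin{enumerate}
\item[(a)] $O((\lg n/\lg\lg n)^2)$ query time and $O(\lg^{1+\varepsilon}n)$ amortized
update time, for any constant $\varepsilon>0$;
\item[(b)] $O(\lg^2n/\lg\lg n)$ query time and $O(\lg n)$ amortized update time.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $H=O(\lg n/\lg B)$, the query time is that of Lemma~\ref{lem:query}.

For the space, we reserve a fixed area of $O(\min\{B^{g+1},N\}+L)$ words for each run
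$R_g$ and its catalog. As $B^{H-1}\le N$, these areas total $O(N+HL)=O(N)$ words. One
more area of $O(N)$ words holds the intermediate results of merges and splits. The tree
$T$ has $O(N/L+h)$ nodes of $O(L)$ words each. The items, the red-black tree and the
lookup tables take $O(N)$ words.

In one phase, the tables take $o(N)$ time to build, and the searches and leaf insertions
take $O(NL)$ time. With Lemmas~\ref{lem:add} and~\ref{lem:split}, the whole phase takes
$O(N(BH+L))=O(NB\lg N/\lg B)$ time, including its initial insertions. We charge this to
the $\Omega(N)$ updates served by the preceding phase. The first phase starts from the
empty set and takes constant time.

For (a) we may assume $\varepsilon\le1$ and take $B=\lceil\lg^\varepsilon n\rceil$. For
(b) take $B=2$.
\qed
\end{proof}

\section{Dynamic Arrays\label{sec:arrays}}

Now let the input be an array $A[1..n]$ of comparable values. An update inserts or
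deletes an entry at a given position, which shifts all later entries. A query asks for
the $k$-th smallest value in $A[i..j]$.

\begin{theorem}\label{thm:array}
The space, query and update bounds of Theorem~\ref{thm:main} hold for range selection
on a dynamic array.
\end{theorem}

\begin{proof}
Dietz and Sleator~\cite{DS87} maintain a list in linear space so that inserting an
element next to a given one, and deciding which of two given elements comes first, take
constant time. We keep the entries of $A$ in such a list. A deleted entry remains there
until the phase ends, when the list is rebuilt. An entry is treated as a point whose
$x$-coordinate is its list element and whose $y$-coordinate is its value. This is valid
because the structure of Theorem~\ref{thm:main} only copies and compares coordinates,
and the relative order of list elements never changes. A red-black tree on the current
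entries, with subtree sizes, converts positions to list elements in $O(\lg n)$ time.
\qed
\end{proof}

\section{A Lower Bound for Updates\label{sec:lower}}

The following is an adaptation to our queries of the trade-off between preprocessing
and searching due to Borodin et al.~\cite{BGLY81}. We include the proof for completeness.

\begin{theorem}\label{thm:lower}
Suppose a deterministic data structure inspects coordinates only by comparing them with
each other, and answers every range selection query on $n$ points with at most $q$
comparisons. Then some sequence of $n$ insertions into the empty set causes at least
$n\lg\frac{n}{6q+3}$ comparisons.
\end{theorem}

\begin{proof}
Fix $n$ distinct $y$-coordinates, larger than all the $x$-coordinates we will use. The
$x$-coordinates will also be distinct. During the insertions, an adversary answers each
comparison between them so that at least half of the remaining orders stay possible.
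After $t$ comparisons, the known partial order $P$ has at least $n!/2^t\ge(n/3)^n/2^t$
linear extensions. Let $U$ be a largest antichain of $P$. By Dilworth's theorem, $P$ can
be partitioned into $|U|$ chains. A linear extension is determined by naming a chain for
each position, so there are at most $|U|^n$ of them. Hence $t\ge n\lg(n/(3|U|))$, and it
suffices to show that $|U|\le2q+1$.

Choose $x$-coordinates that extend $P$ and make $U$ consecutive: first come the points
below some member of $U$, then $U$, then the rest. Let $p$ be the member of $U$ with the
largest $y$-coordinate. Ask a query with $k=1$ on a range of positive length that
contains only $p$. If $|U|>2q+1$, then the $x$-coordinate of some
$p'\in U\setminus\{p\}$ takes part in no comparison during this query. Move $p'$ into the
range. This only permutes the consecutive points of $U$, so the order still extends $P$,
and every comparison has the same outcome as before. But the correct answer is now the
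$y$-coordinate of $p'$, a contradiction.
\qed
\end{proof}

Thus any such structure with query time $O(n^{1-\delta})$, for a constant $\delta>0$,
needs $\Omega(\lg n)$ amortized time per update. The update time in
Theorem~\ref{thm:main}(b) is therefore optimal, and that in Theorem~\ref{thm:main}(a) is
optimal up to a factor $O(\lg^\varepsilon n)$.

\section{Concluding Remarks}

We do not know whether $O(\lg n)$ update time and $O((\lg n/\lg\lg n)^2)$ query time can
be achieved together, or whether our update bounds can be made worst-case.
Theorem~\ref{thm:lower} does not apply to integer coordinates, for which still faster
updates may be possible. Theorem~\ref{thm:array} uses $O(n)$ words, so it does not
replace the succinct structure of~\cite{HMN11} for values from a bounded universe.
Finally, we have not lowered the query time attainable with polylogarithmic updates. The
gap to the $\widetilde\Omega(\lg^{3/2}n)$ bound of~\cite{LWY18} remains, and we have not
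addressed the question, raised in~\cite{HMN11}, of query times that adapt to $k$.

\end{document}
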